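\documentclass[aps,preprint,showpacs,showkeys,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\title{The highest threshold logarithms in the rates of the
\boldmath{$W/Z$} production\\ to all orders in \boldmath{$\alpha_{\rm s}$}
and all powers of \boldmath{$1-z$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The highest threshold logarithm in the coefficient functions of the $W/Z$
production is derived to all orders in $\alpha_{\rm s}$, with full colour
and exact dependence on the partonic variable $z$, in the quark--antiquark,
quark--gluon, gluon--gluon, and quark--quark channels. The derivation uses
mass factorization and the standard expansion by regions to compare the
production rate with the deep-inelastic structure functions taken at a
moment-dependent scale. In the first two channels it establishes the
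$z$-dependence conjectured earlier. The other two start at the
next-to-next-to-leading power of $1-z$ and, to our knowledge, have not been
resummed before. For the gluon--gluon channel the second highest logarithm
is also fixed, in terms of lower orders. The N$^4$LO coefficients of the
highest logarithms are given explicitly.
\end{abstract}
\pacs{12.38.Bx,12.38.Cy,13.85.Qk}
\keywords{Intermediate vector bosons, hadron colliders, resummation}

\maketitle

The production of the intermediate vector bosons (IVB) can serve as a
luminosity standard for hadron colliders~\cite{Dittmar} only as far as the
QCD series for its rate is under control. Alekhin~\cite{Alekhin} combined
the NNLO coefficient functions~\cite{Hamberg} with the parton distributions
(PDFs) fitted to the deep-inelastic-scattering (DIS) data and assigned
an error of 2--3\% to the rates. Since then the coefficient functions have
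been calculated at N$^3$LO~\cite{N3LO} and the four-loop splitting
functions have been completed~\cite{fourloop}. The N$^3$LO rates turned out
to lie outside the NNLO scale-variation bands, which makes direct
information on the higher orders desirable.

Such information comes mostly from the limit $z=M^2/\hat s\to1$, where $M$
is the IVB mass and $\sqrt{\hat s}$ is the partonic energy. The terms
singular as $1/(1-z)$ exponentiate~\cite{Sudakov} and are known at
N$^4$LO~\cite{MV26}. At the next power of $1-z$ the leading logarithms
have been resummed in the $q\bar q$ channel~\cite{NLP} (see
Ref.~\cite{Ajjath} for subleading ones) and in the $qg$
channel~\cite{LPAV,BVW}. For the further powers the all-order statements
known to us are conjectures. In the $q\bar q$ channel Moch and
Vogt~\cite{MV09} obtained the $z$-dependence of the highest logarithms from
a conjectured property of the physical evolution kernel (see also
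Ref.~\cite{KLS}). In the $qg$ channel Lo Presti, Almasy, and
Vogt~\cite{LPAV} expected the highest logarithm to be multiplied by the
one-loop splitting function. The $gg$ and $qq$ channels require two soft
quarks, so they vanish at the two powers covered by these resummations.

In this letter we derive the highest logarithm in all these channels, at
any order and for all powers of $1-z$ at once. As in
Refs.~\cite{LPAV,BVW,ASV,Beneke20,Higgs}, we exploit the cancellation of
poles between the momentum regions. The comparison of the Drell--Yan
process with DIS and the role of the scale $M^2/N$ for the $N$th moment are
familiar at the leading power~\cite{Sudakov,FR}. The new step is to divide
the cross section by the full flavour matrix of the structure functions at
this scale. The quotient loses two logarithms for a channel that needs one
emitted parton and four for a channel that needs two, at every power of
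$1/N$.

We consider one pair of annihilating partons, denoted $q$ and $\bar q$
(e.g., $u$ and $\bar d$ for the $W^+$). Any other quark or antiquark is
denoted $q'$ or $q''$, and all quarks are massless. The contribution of
this pair to the rate is
\begin{equation}
\sigma=\sigma_0\,\tau\sum_{ij}(f_i\otimes f_j\otimes\Delta_{ij})(\tau),
\qquad
\Delta_{ij}=\sum_n a^n\Delta^{(n)}_{ij},\qquad
a=\frac{\alpha_{\rm s}(M)}{4\pi},
\end{equation}
where $\tau=M^2/s$, $f_i$ are the $\overline{\rm MS}$ PDFs at the scale
$M$, and $\Delta^{(0)}_{q\bar q}=\Delta^{(0)}_{\bar qq}=\delta(1-z)$. We
keep the terms with both electroweak vertices in the same Dirac trace of
the squared amplitude. This is the entire rate for the $W$-boson. For the
$Z$-boson the remaining terms start at NNLO, factorize separately, and are
not considered here.

For $z<1$ the function $\Delta^{(n)}_{ij}$ is a polynomial in $\ln(1-z)$
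with coefficients meromorphic at $z=1$. Our result is
\begin{equation}
\Delta^{(n)}_{ij}(z)=c^{ij}_n\,\varphi_{ij}(z)\ln^{k}(1-z)
+\mbox{lower powers of }\ln(1-z),
\label{main}
\end{equation}
with $k$ and $\varphi_{ij}$ given in Table~\ref{tab:shape}. The numbers
$c_n^{ij}$ are generated by
\begin{align}
\sum_{n\ge1}c_n^{q\bar q}y^{n-1}&=4e^{8C_Fy},&
\sum_{n\ge1}c_n^{qg}y^{n-1}&=e^{8C_Fy}\,U(t),\nonumber\\
\sum_{n\ge2}c_n^{gg}y^{n-2}&=2e^{8C_Fy}\,U(t)^2,&
\sum_{n\ge2}c_n^{qq'}y^{n-2}&=e^{8C_Fy}\,V(t),\label{gen}\\
\sum_{n\ge3}c_n^{q'g}y^{n-3}&=2e^{8C_Fy}\,U(t)V(t),&
c_n^{qq}&=2c_n^{qq'},\nonumber
\end{align}
where $t=4(C_A-C_F)y$ and
\begin{align}
U(t)&=\frac{e^{3t/2}-\cB(t)}{t}
=2+\frac{13}{12}t+\frac{9}{16}t^2+\frac{1823}{8640}t^3+\dots,\label{U}\\
V(t)&=\frac1{t^2}\Big[e^{3t/2}\cB(-t)-1-\frac52t
-\int_0^t\!ds\,\cB'(s)\cB(-s)\Big]
=2+\frac{85}{72}t+\frac{155}{288}t^2+\dots\label{V}
\end{align}
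Here
\begin{equation}
\cB(t)=\sum_{r\ge0}\frac{B_r}{(r!)^2}\,t^r
=1-\frac t2+\frac{t^2}{24}-\frac{t^4}{17280}+\dots
\label{B}
\end{equation}
is the series of Bernoulli numbers introduced by Vogt~\cite{Vogt}. The
coefficient functions are symmetric under $i\leftrightarrow j$ and under
$q\leftrightarrow\bar q$. The only channel not listed, $q'q''$, has no
power of the logarithm above $2n-4$. The coefficients through N$^4$LO are
collected in Table~\ref{tab:coef}.

\begin{table}
\caption{\label{tab:shape}
The power $k$ and the function $\varphi_{ij}$ of Eq.~(\ref{main}). The
one-loop splitting functions for a single quark species are
$p_{qg}=z^2+(1-z)^2$ and $p_{gq}=2C_F[1+(1-z)^2]/z$.}
\begin{ruledtabular}
\footnotesize
\begin{tabular}{ccl}
$ij$ & $k$ & $\varphi_{ij}(z)$\\ \hline
$q\bar q$ & $2n-1$ & $2C_F(1+z^2)/(1-z)$\\
$qg$ & $2n-1$ & $p_{qg}$\\
$gg$ & $2n-2$ & $p_{qg}\otimes p_{qg}=-(1+2z)^2\ln z-2(1-z)(1+3z)$\\
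$qq',\,qq$ & $2n-2$ & $p_{qg}\otimes p_{gq}
=2C_F\big[2(1+z)\ln z+\frac{(1-z)(4+7z+4z^2)}{3z}\big]$\\
$q'g$ & $2n-3$ & $p_{qg}\otimes p_{qg}\otimes p_{gq}
=2C_F\big[(2z-1)\ln^2z+(\frac83z^2-3)\ln z
+\frac{(1-z)(8-73z+62z^2)}{9z}\big]$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{\label{tab:coef}
The coefficients $c_n^{ij}$ at NNLO, N$^3$LO, and N$^4$LO.}
\begin{ruledtabular}
\footnotesize
\begin{tabular}{cccc}
$ij$ & $n=2$ & $n=3$ & $n=4$\\ \hline
$q\bar q$ & $32C_F$ & $128C_F^2$ & $\frac{1024}{3}C_F^3$\\
$qg$ & $\frac{13C_A+35C_F}{3}$ & $\frac{27C_A^2+50C_AC_F+115C_F^2}{3}$ &
$\frac{1823C_A^3+4251C_A^2C_F+4749C_AC_F^2+12217C_F^3}{135}$\\
$gg$ & $8$ & $\frac83(13C_A+11C_F)$ &
$\frac29(493C_A^2+262C_AC_F+397C_F^2)$\\
$qq'$ & $2$ & $\frac1{18}(85C_A+203C_F)$ &
$\frac1{18}(155C_A^2+370C_AC_F+627C_F^2)$\\
$q'g$ & $0$ & $8$ & $\frac29(163C_A+125C_F)$\\
\end{tabular}
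\end{ruledtabular}
\end{table}

To derive these results we work in $4-2\ep$ dimensions with the moments
$\int_0^1dz\,z^{N-1}(\dots)$. Let $\hat\sigma_{ij}$ be the unfactorized
partonic cross sections normalized to the Born one. Let $T_{ij}$ be the
unfactorized DIS structure functions of the parton $j$ at the momentum
transfer $Q$, with one probe for each species $i$, so that $T$ is the unit
matrix at the lowest order. If $i$ is a quark or an antiquark, we take
$F_2$ for a vector current that turns $i$ into an auxiliary massless
flavour appearing nowhere else in the diagrams. For $i=g$ we take a scalar
coupled to the squared gluon field strength~\cite{SMVV}, with this operator
renormalized at the scale $Q$. In terms of the bare coupling $a_0$, the
matrix $\hat\sigma$ is a series in $b=a_0M^{-2\ep}$ and $T$ is a series in
$a_0Q^{-2\ep}$.

The first input is mass factorization,
\begin{equation}
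\hat\sigma=Z^{\sf T}\Delta\,Z,\qquad T=CZ,\qquad
\frac{dZ}{d\ln M^2}=P(a)Z.
\label{fact}
\end{equation}
The matrices $\Delta$ and $C$ have no poles in $\ep$ when expanded in the
renormalized coupling, for any $Q/M$, and the matrix of splitting
functions $P$ does not depend on $\ep$.

The second input is the expansion by regions~\cite{BS} at $z\to1$. In
$\hat\sigma$ every emitted parton gives a factor $(1-z)^{-2\ep}$, and every
loop gives $1$, $(1-z)^{-\ep}$, or $(1-z)^{-2\ep}$ according to whether it
is hard, collinear, or soft~\cite{LPAV,BVW,Higgs}. In $T$ every final-state
parton beyond the first gives $(1-z)^{-\ep}$, and every loop gives $1$ or
$(1-z)^{-\ep}$~\cite{ASV,Beneke20}. These factors multiply series in integer
powers of $1-z$, starting at most with a simple pole. The purely virtual
terms are proportional to $\delta(1-z)$. This structure is the standard
basis of the threshold expansions and agrees with the explicit three-loop
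results; see Ref.~\cite{Ma} for all-order analyses of the regions. We adopt
it, and do not prove it here. We also use the classical leading-power
Sudakov exponent of $\Delta_{q\bar q}$~\cite{Sudakov}.

Put $d_{ij}=0$ for $i=j$, $d_{ij}=1$ if exactly one of $i,j$ is a gluon,
and $d_{ij}=2$ otherwise. This distance obeys the triangle inequality.
Define also
\begin{equation}
D_{ij}=\min(d_{qi}+d_{\bar qj},\,d_{\bar qi}+d_{qj}),\qquad
m_{ij}=\min(D_{ij},2).
\end{equation}
Thus $D=0$ for $q\bar q$, $D=1$ for $qg$, $D=2$ for $gg$, $qq$, and $qq'$,
$D=3$ for $q'g$, and $D=4$ for $q'q''$. The triangle inequality gives
\begin{equation}
D_{ij}\le D_{kl}+d_{ki}+d_{lj},\qquad m_{ij}\le m_{kl}+d_{ki}+d_{lj}.
\label{tri}
\end{equation}
The final state of $T_{ij}$ contains at least $d_{ij}+1$ partons. This
follows from flavour conservation and from the fact that the scalar cannot
scatter elastically off a massless quark, which would flip chirality. The
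final state of $\hat\sigma_{ij}$ contains at least $m_{ij}$ partons. For
$qg$, $qq$, and $qq'$ the reason is again flavour conservation. If neither
$q$ nor $\bar q$ is incoming, the trace with the electroweak vertices has
to cross the final state twice.

Now introduce
\begin{equation}
L=\psi(N)+\gamma_E,\qquad X=e^{\ep L},\qquad \ell=\frac{X-1}{\ep}.
\end{equation}
Since $L-\ln N$ is a series in $1/N$, we may treat $L$ and $1/N$ as
independent variables of the large-$N$ expansion. We write $[F]_{1/N}$ for
the sum of all terms of $F$ with positive powers of $1/N$. For an integer
$r\ge0$ the moment of $(1-z)^{r-1-k\ep}$ is
$\Gamma(r-k\ep)\Gamma(N)/\Gamma(N+r-k\ep)$, which is $X^k$ times an $L$-free
series in $1/N$. Therefore the $n$th-order terms are polynomials in $X$
with $L$-free coefficients, and contain only the powers $X^k$ with
\begin{equation}
2m_{ij}\le k\le2n\quad\mbox{in }\hat\sigma_{ij},\qquad\qquad
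d_{ij}\le k\le n\quad\mbox{in }T_{ij}.
\label{reg}
\end{equation}
The virtual terms do not depend on $N$, so that $k\ge2$ in
$[\hat\sigma]_{1/N}$ and $k\ge1$ in $[T]_{1/N}$. The renormalization of the
coupling, $b=a(1-\beta_0a/\ep+\dots)$, does not affect these bounds.

We need the following elementary fact. {\it If $F=\sum_{k=r}^sF_kX^k$ with
$L$-free $F_k$ has no poles in $\ep$, then}
\begin{equation}
F=X^r\sum_{j=0}^{s-r}h_j\,\ell^{\,j},
\label{lemma}
\end{equation}
{\it where the $h_j$ are $L$-free and have no poles.} Indeed, $X^{-r}F$ is
a polynomial of degree at most $s-r$ in $X=1+\ep\ell$, and hence in $\ell$.
Since $\partial_\ell=e^{-\ep L}\partial_L$, we have
$j!\,h_j=(e^{-\ep L}\partial_L)^j(X^{-r}F)|_{L=0}$, and none of these
operations creates a pole.

To count logarithms we assign the level $2n+r-k$ to the monomial
$a^n\ep^rL^k$, whatever power of $1/N$ multiplies it. We denote by $\cO_s$
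a series in which all monomials have level $s$ or higher. At $\ep=0$ such a
series has at most $L^{2n-s}$ at order $a^n$. The levels add in products,
$X$ has level 0, and $\ell$ has level $-1$.

We first take $Q^2=M^2e^{-L}$, which makes the expansion parameter of $T$
equal to $bX$. Denote the matrices $T$ and $C$ at this scale by
$\widetilde T$ and $E$, so that $\widetilde T=EZ$. By Eq.~(\ref{reg}) the
term of order $b^n$ in $\widetilde T_{ij}$ has $n+d_{ij}\le k\le2n$, and it
vanishes unless $n\ge d_{ij}$. Hence $\widetilde T_{ij}$ is divisible by
$X^{2d_{ij}}$, and $[\widetilde T]_{1/N}$ is divisible by $X^2$. These two
properties and the bound $k\le2n$ survive matrix multiplication, owing to
the triangle inequality. They therefore hold for
$\widetilde T^{-1}=\sum_r(1-\widetilde T)^r$. Consider
\begin{equation}
R=(\widetilde T^{-1})^{\sf T}\hat\sigma\,\widetilde T^{-1},
\qquad\mbox{so that}\qquad
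\Delta_{ij}=\sum_{kl}R_{kl}E_{ki}E_{lj}.
\label{R}
\end{equation}
The matrix $Z$ cancels in $R$, which thus has no poles. By
Eqs.~(\ref{tri}) and (\ref{reg}) the $n$th order of $R_{ij}$ has
$2m_{ij}\le k\le2n$, and $[R]_{1/N}$ has $k\ge2$. Then Eq.~(\ref{lemma})
gives the loss of logarithms announced above,
\begin{equation}
R_{ij}=\cO_{2m_{ij}},\qquad [R_{q\bar q}]_{1/N}=\cO_2.
\label{Rbound}
\end{equation}

It remains to find $E$. For this purpose consider the physical kernel
$K=(dT/d\ln Q^2)T^{-1}$. It has no poles as a series in $a(Q^2)$, since $Z$
cancels again. The derivative only multiplies the $n$th bare order by
$-n\ep$. Thus the $n$th order of $K_{ij}$ has $d_{ij}\le k\le n$, with
$k\ge1$ in $[K]_{1/N}$. By Eq.~(\ref{lemma}) its degree in $\ell$ is at
most $n-d_{ij}$, and at most $n-1$ in $[K_{ii}]_{1/N}$. At $\ep=0$ this is,
for our set of probes, the single-logarithmic behaviour of the DIS kernels
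conjectured for all powers in Refs.~\cite{MV09,SMVV}.

The first order of $K$ has the form $K_0+K_1X=-\ep K_0\ell+(K_0+K_1)X$,
where $K_0$ is diagonal and does not depend on $N$. The last bracket is the
value at $L=0$ and has no pole, so $\ep K_0$ has none either. At $\ep=0$
this expression must equal the one-loop splitting matrix
$-4C_iL\,\delta_{ij}+p_{ij}(N)$, where $C_q=C_F$, $C_g=C_A$, and the
$p_{ij}$ are $L$-free. It costs nothing to take $Q^2=M^2e^{-\rho L}$, with
$\rho=1$ for our problem and $\rho=0$ for the usual DIS coefficient
functions. The equation $da/d\ln M^2=-\ep a-\beta_0a^2-\dots$ gives
$a(Q^2)=a\xi(1+\cO_1)$ with $\xi=X^\rho$ and with no powers of $1/N$.
Collecting these facts we have
\begin{align}
K_{ii}&=-4C_ia\xi\ell+\cO_2,&
[K_{ii}]_{1/N}&=a\xi X[p_{ii}]_{1/N}+\cO_3,\nonumber\\
K_{ij}&=a\xi Xp_{ij}+\cO_3\quad(d_{ij}=1),&
K_{ij}&=\cO_4\quad(d_{ij}=2).
\label{K}
\end{align}

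Differentiation of $\widetilde T=EZ$ with respect to $\ln M^2$ at fixed $N$
yields
\begin{equation}
(\ep a+\beta_0a^2+\dots)\,\partial_aE+KE-EP=0,\qquad E|_{a=0}=1.
\label{ode}
\end{equation}
At order $a^n$ this reads $n\ep E^{(n)}-P^{(n-1)}=J^{(n)}$, where $J^{(n)}$
is pole-free and is built of $K$ and the lower orders of $E$ and $P$. Since
$P$ does not depend on $\ep$ and $E$ has no poles, the unique solution is
\begin{equation}
P^{(n-1)}=-J^{(n)}\big|_{\ep=0},\qquad
E^{(n)}=\frac{J^{(n)}-J^{(n)}|_{\ep=0}}{n\ep}.
\label{rec}
\end{equation}
By Eq.~(\ref{K}), $K_{ij}=\cO_{1+d_{ij}}$. Induction in $n$ and the
triangle inequality then give
\begin{equation}
E_{ij}=\cO_{d_{ij}},\qquad P_{ij}=\cO_{1+d_{ij}}.
\label{Ebound}
\end{equation}
The terms of the lowest level in each entry obey Eq.~(\ref{ode}) without
$\beta_0,\beta_1,\dots$, with only the leading terms of $K$, and with the
intermediate index $k$ restricted by $d_{ik}+d_{kj}=d_{ij}$. This reduced
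system also has a unique solution, so it suffices to exhibit one. Its
single-transition part, at the leading power, is known from
Refs.~\cite{Vogt,LPAV}; its connection with the physical kernel was
discussed in Ref.~\cite{Grunberg}.

Put $\lambda=\ep L$, $y=aL^2$, $t=4(C_A-C_F)y$, and $w=aL/t$. The diagonal
entries of the reduced system give
\begin{equation}
P_{ii}=-4C_iaL,\qquad E_{ii}=e^{4C_i\kappa y},\qquad
\kappa=\frac{\xi\ell-L}{\ep L^2}=\rho+\frac12+O(\lambda).
\label{diag}
\end{equation}
For the other entries, with $qq'$ now standing for any two different quark
species, we substitute
\begin{align}
E_{qg}&=E_{qq}\,p_{qg}\,w\,u(t),&P_{qg}&=a\,p_{qg}\,\cB(t),\nonumber\\
E_{gq}&=-E_{gg}\,p_{gq}\,w\,u(-t),&P_{gq}&=a\,p_{gq}\,\cB(-t),
\label{ansatz}\\
E_{qq'}&=E_{qq}\,p_{qg}p_{gq}\,w^2v(t),&
P_{qq'}&=a\,p_{qg}p_{gq}\,w\,G(t).\nonumber
\end{align}
Here $u$ and $v$ must be regular in $\lambda$ and vanish at $t=0$, while
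$\cB$ and $G$, unknown for the moment, must not depend on $\lambda$. We
have $\ep a\partial_a=(a/w)\lambda\partial_t$, $P_{qq}-P_{gg}=a/w$, and
$E_{gg}/E_{qq}=e^{\kappa t}$. With $Y(t)=\xi Xe^{\kappa t}$ the $qg$ and
$qq'$ entries become
\begin{align}
\lambda u'(t)+u(t)&=\cB(t)-Y(t),\label{equ}\\
\lambda v'(t)&=G(t)+u(t)\cB(-t)+Y(t)u(-t).\label{eqv}
\end{align}
The $gq$ entry is Eq.~(\ref{equ}) at $-t$. The whole dependence on $1/N$
has factored out of these equations.

Since $1+\lambda\kappa=\xi(X-1)/\lambda$, the solution of Eq.~(\ref{equ})
regular in $\lambda$ is
\begin{equation}
u(t)=\sum_{r\ge0}(-\lambda)^r\cB^{(r)}(t)
-\frac{\lambda}{1-e^{-\lambda}}\,e^{\kappa t}.
\label{usol}
\end{equation}
In view of $\lambda/(1-e^{-\lambda})=\sum_rB_r(-\lambda)^r/r!$, the
condition $u(0)=0$ means $\cB^{(r)}(0)=B_r/r!$, which is Eq.~(\ref{B}).
Next insert $u=S-\lambda S'+O(\lambda^2)$, with $S=\cB-Y$, into
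Eq.~(\ref{eqv}). Its right-hand side becomes
\begin{equation}
G(t)+\cB(t)\cB(-t)-\xi^2X^2
-\lambda\big[S'(t)\cB(-t)+Y(t)S'(-t)\big]+O(\lambda^2),
\end{equation}
where $\xi^2X^2=1+(2\kappa+1)\lambda+O(\lambda^2)$. The function $v$ is
regular if and only if this vanishes at $\lambda=0$, that is,
\begin{equation}
G(t)=1-\cB(t)\cB(-t)=\frac{t^2}{6}-\frac{7t^4}{4320}+\dots
\label{G}
\end{equation}
The terms linear in $\lambda$ give
$v'=-(\kappa+1)-\cB'(t)\cB(-t)+\partial_t[e^{\kappa t}\cB(-t)]$ at $\ep=0$.
Thus in four dimensions
\begin{equation}
u=\cB(t)-e^{\kappa t},\qquad
v=e^{\kappa t}\cB(-t)-1-(\kappa+1)t-\int_0^t\!ds\,\cB'(s)\cB(-s).
\label{uv}
\end{equation}
For $\rho=1$ we have $\kappa=3/2$, so that $wu=-aLU(t)$ and
$w^2v=a^2L^2V(t)$.

For the $q\bar q$ channel we also need the $1/N$ terms of $E_{qq}$ at
level 1. The off-diagonal products enter the diagonal entry of
Eq.~(\ref{ode}) only as $\cO_3$, and hence
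$(\ep a+\beta_0a^2+\dots)\partial_a\ln E_{qq}=P_{qq}-K_{qq}+\cO_3$. This
equation is linear. Applying Eq.~(\ref{rec}) to its $1/N$ terms we get, for
$\rho=1$,
\begin{equation}
[\ln E_{qq}]_{1/N}=a\,\frac{1-X^2}{\ep}\,[p_{qq}]_{1/N}+\cO_2
\;\to\;-2aL\,[p_{qq}]_{1/N}+\cO_2\quad(\ep\to0),
\label{Epow}
\end{equation}
where $[p_{qq}]_{1/N}$ is the moment of $-2C_F(1+z)$.

We now set $\ep=0$ in Eq.~(\ref{R}). By Eqs.~(\ref{Rbound}) and
(\ref{Ebound}) the term $kl$ of the sum has level at least
$2m_{kl}+d_{ki}+d_{lj}$. This is at least $D_{ij}+1$ for $m_{kl}=1$, by
Eq.~(\ref{tri}), and at least 4 for $m_{kl}=2$. Consequently
$\Delta_{q'q''}=\cO_4$ and
\begin{align}
\Delta_{q\bar q}&=R_{q\bar q}E_{qq}^2+\cO_2,\label{born}\\
\Delta_{ij}&=R_{q\bar q}\,(E_{qi}E_{\bar qj}+E_{\bar qi}E_{qj})
+\cO_{D_{ij}+1}\qquad(1\le D_{ij}\le3).
\end{align}
The level-0 part of $R_{q\bar q}E_{qq}^2$ has no $1/N$ terms and is
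therefore the Sudakov factor $e^{8C_Fy}$~\cite{Sudakov}. Using
Eqs.~(\ref{Rbound}), (\ref{ansatz}), and (\ref{Epow}) we arrive at
\begin{align}
[\Delta_{q\bar q}]_{1/N}&=-4aL\,[p_{qq}]_{1/N}\,e^{8C_Fy}+\cO_2,\nonumber\\
\Delta_{qg}&=-aL\,p_{qg}\,e^{8C_Fy}\,U+\cO_2,\nonumber\\
\Delta_{gg}&=2a^2L^2p_{qg}^2\,e^{8C_Fy}\,U^2+\cO_3,\label{Nspace}\\
\Delta_{qq'}&=a^2L^2p_{qg}p_{gq}\,e^{8C_Fy}\,V+\cO_3,\qquad
\Delta_{qq}=2\Delta_{qq'}+\cO_3,\nonumber\\
\Delta_{q'g}&=-2a^3L^3p_{qg}^2p_{gq}\,e^{8C_Fy}\,UV+\cO_4.\nonumber
\end{align}

To return to the $z$-space, expand
$\Gamma(r+\eta)\Gamma(N)/\Gamma(N+r+\eta)$ in $\eta$. For $r\ge1$ this shows
that the moment of $f(z)\ln^k(1-z)$, with $f$ regular at $z=1$, is
$(-L)^kf(N)$ plus lower powers of $L$. For $r=0$ the ratio equals
$\eta^{-1}\exp[-\eta L+O(\eta^2)]$ with $L$-free higher terms. Thus the
moment of $[\ln^{k-1}(1-z)/(1-z)]_+$ is $(-L)^k/k$ up to terms with
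$L^{k-2}$, at all powers of $1/N$. The $1/N$ series of $f(N)$ determines
the Taylor series of $f$ at $z=1$, and hence $f$ itself. In the $q\bar q$
channel the Sudakov factor supplies the part $4C_F/(1-z)$ of
$\varphi_{q\bar q}$ and the first line of Eq.~(\ref{Nspace}) supplies
$-2C_F(1+z)$. The other lines convert directly. This completes the
derivation of Eqs.~(\ref{main}) and (\ref{gen}).

In the $gg$ channel one can go one logarithm further, since
$R_{gg}=\cO_4$. By charge conjugation and flavour symmetry the four entries
of $R$ with $m=1$ are equal. Keeping one more level in Eq.~(\ref{R}) gives
\begin{align}
\Delta_{qg}&=E_{qq}(R_{q\bar q}E_{qg}+R_{qg}E_{gg})+\cO_3,\nonumber\\
\Delta_{gg}&=2R_{q\bar q}E_{qg}^2+4R_{qg}E_{qg}E_{gg}+\cO_4.
\end{align}
We square the first equation, divide by Eq.~(\ref{born}), and use
$R_{qg}^2=\cO_4$. The result is
\begin{equation}
\Delta_{gg}=2\,\Delta_{qg}^2/\Delta_{q\bar q}+\cO_4.
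\label{gg}
\end{equation}
So at any order the two highest logarithms of the $gg$ channel follow, with
their exact $z$-dependence, from the lower orders of the two main channels.
With $g_n=\Delta^{(n)}_{qg}$ and $s_n=\Delta^{(n)}_{q\bar q}$, the terms
$\ln^6(1-z)$ and $\ln^5(1-z)$ at N$^4$LO are those of the inverse transform
of
\begin{equation}
4g_1g_3+2g_2^2-4s_1g_1g_2+2(s_1^2-s_2)g_1^2,
\end{equation}
in which every function is known~\cite{Hamberg,N3LO}.

No two- or three-loop calculation was used above, so the published ones
provide tests. The column $n=2$ of Table~\ref{tab:coef} agrees with
Ref.~\cite{Hamberg}. For $p_{qg}\to1/N$ the second line of
Eq.~(\ref{Nspace}) reduces to the all-order formula of
Ref.~\cite{LPAV}.\footnote{The fourth-order expansion in Eq.~(30) of that
e-print shows $3166/135$ for its third coefficient. Its all-order Eq.~(28)
gives $3166/45$, in agreement with Table~\ref{tab:coef}.}

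With quarks and gluons interchanged the same functions describe the Higgs
boson production, for which the N$^3$LO logarithms are printed with exact
$z$-dependence in Ref.~\cite{Higgs}. We exchange $C_A$ and $C_F$ in
$c_3^{ij}$ and pass to powers of $\alpha_{\rm s}/\pi$. Then
$c_3^{qg}p_{gq}$ gives
$$
\frac{N_c^2-1}{N_c^3}\,\frac{z^2-2z+2}{z}
\Big(\frac{587}{768}N_c^4-\frac{77}{384}N_c^2+\frac{9}{256}\Big)\ln^5(1-z),
$$
and $\frac12c_3^{gg}\,p_{gq}\otimes p_{gq}$ gives
$$
\frac{(N_c^2-1)^2(13-35N_c^2)}{96N_c^3}\,
\frac{(z+2)^2\ln z+2(1-z)(z+3)}{z}\,\ln^4(1-z).
$$
These agree with the $qg$ and $qq'$ results of Ref.~\cite{Higgs}. The chain
$g\to q\to g$, on either of two legs and through any of $2n_f$ species,
gives $4n_fc_3^{qq'}\varphi_{qq'}$. This contains
$n_f(491N_c^2-576+85/N_c^2)(1+z)\ln z/288$, which is just the corresponding
term in the coefficient of $\ln^4(1-z)$ found there for the $gg$ channel.

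Further tests come from DIS. Equations (\ref{ansatz}) and (\ref{G}) resum
the highest logarithms of the pure-singlet splitting function
$2n_fP_{qq'}$. At three loops and $z\to1$ they give
$-\frac{160}{27}n_f(1-z)\ln^3(1-z)$, as in Ref.~\cite{VMV}. At four loops
they give no term with $\ln^5(1-z)$, as predicted in Ref.~\cite{SMVV}.
Equation (\ref{uv}) with $\kappa=1/2$ gives $v=t^2/2+7t^3/72+\dots$, and
hence $\frac{856}{81}n_f(1-z)\ln^4(1-z)$ in the three-loop pure-singlet
coefficient function of $F_2$, as in Ref.~\cite{VVM}.

The terms obtained here are only a part of the N$^4$LO correction. The
threshold logarithms need not dominate at the small values of $\tau$ typical
for the LHC, so we do not derive from them a new numerical value of the
rates or a smaller error of the luminosity calibration. In conclusion, the
highest threshold logarithms of the IVB coefficient functions are given by
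Eqs.~(\ref{main})--(\ref{B}) at every order and with exact $z$-dependence.
At N$^4$LO this fixes the term $\ln^7(1-z)$ in all channels, the term
$\ln^6(1-z)$ in all channels except $q\bar q$ and $qg$, and the term
$\ln^5(1-z)$ in the $gg$, $q'g$, and $q'q''$ channels.

\end{document}
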